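\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathfrak D}
\newcommand{\tD}{\widetilde D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Optimal stability in multifrequency impedance tomography]
{Optimal stability for an inclusion in multifrequency electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the recovery of a conductivity inclusion from the voltages that one
current produces over a band of frequencies. For star-shaped inclusions, Ammari and
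Triki proved a logarithmic stability estimate with an unspecified exponent less than
one. We show that the best exponent is the regularity index of the inclusion. In any
dimension and for any nonzero current, data of accuracy $\eps$ on a part of the
boundary determine a $C^s$ inclusion with connected complement, $s>1$, up to
$C|\ln\eps|^{-s}$. No larger exponent is possible, even if all currents are used. The
constant is uniform over the class of inclusions for every current in the plane, and
for suitable currents in higher dimensions. We also prove H\"older stability for
uniformly analytic inclusions, and uniqueness for Lipschitz inclusions of arbitrary
topology.
\end{abstract}

\maketitle

\section{The model and the main results}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with smooth connected boundary,
and let the inclusion $D\Subset\Omega$ be an open set. We normalize the conductivity of
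the background to $1$. When the inclusion has conductivity
$k\in\C\setminus(-\infty,0]$, the potential $u(\cdot,k)\in H^1(\Omega)$ solves
\begin{equation}\label{main}
\left\{\begin{array}{ll}
\nabla\cdot\big((1+(k-1)\chi_D)\nabla u\big)=0&\text{in }\Omega,\\
\partial_\nu u=f&\text{on }\partial\Omega,\\
\int_{\partial\Omega}u\,d\sigma=0.&
\end{array}\right.
\end{equation}
The current $f\in H^{-1/2}(\partial\Omega)$ is real or complex, has mean zero, and is
not identically zero.

In multifrequency electrical impedance tomography (mfEIT), $k$ is a known, continuous
and nonconstant function of the frequency
$\omega\in[\underline\omega,\overline\omega]$. We denote its range by
$\Sigma\subset\C\setminus(-\infty,0]$. The inverse problem is to find $D$ from the
voltages $u(\cdot,k)$, $k\in\Sigma$, measured on a nonempty open set
$\Gamma\subset\partial\Omega$. Given a second inclusion $\tD$, with potential
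$\tilde u$, we set
\[
\eps=\sup_{k\in\Sigma}\|u(\cdot,k)-\tilde u(\cdot,k)\|_{L^2(\Gamma)},
\qquad \delta=d_H(\partial D,\partial\tD),
\]
where $d_H$ is the Hausdorff distance.

This problem was studied by Ammari and Triki \cite{AT}. For $d=2,3$,
$\Gamma=\partial\Omega$, and $C^{2,\varsigma}$ inclusions that are star-shaped about a
common point, they proved $|D\Delta\tD|\le C|\ln\eps|^{-\tau}$ with some
$\tau\in(0,1)$, the error being measured in the uniform norm. Cheng, Choulli and Lu
\cite{CCL} obtained a triple logarithmic estimate for certain inclusions that need not
be star-shaped. Logarithmic estimates for the related problem of a grounded or
insulating boundary are proved in \cite{ABRV,AR,BCY}. In the opposite direction, the
examples of Di Cristo and Rondi \cite{DR}, which follow the method of Mandache
\cite{M}, exclude exponents larger than $2sd/(d-1)$ for $C^s$ inclusions, $s$ an
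integer. Our purpose is to close this gap.

\subsection{Main results}
For $s=j+\varsigma$, with $j\ge1$ an integer and $0<\varsigma\le1$, we write
$C^s=C^{j,\varsigma}$. Fix $r_0,M>0$. The class $\DD^s$ consists of the nonempty open
sets $D\subset\Omega$ with the following properties:
\begin{itemize}
\item $\dist(D,\partial\Omega)\ge r_0$, and $\Omega\setminus\overline D$ is connected;
\item each $x\in\partial D$ is the origin of Cartesian coordinates $y=(y',y_d)$, called
the chart at $x$, in which $D\cap B_{r_0}=\{y_d<\phi(y')\}\cap B_{r_0}$, with
$\phi(0)=0$, $\nabla\phi(0)=0$ and $\|\phi\|_{C^s(|y'|\le r_0)}\le M$.
\end{itemize}
These sets may have several components. For suitable $r_0$ and $M$, the class of
\cite{AT} is contained in $\DD^{2+\varsigma}$. We define $\DD^{\rm an}$ in the same
way, with the bounds $|\nabla^j\phi|\le M^jj!$ for all $j\ge1$. Constants may always
depend on $f$, $\Omega$, $\Gamma$, $\Sigma$ and the class.

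\begin{theorem}\label{thm1}
Let $s>1$ and $D\in\DD^s$. There is a constant $C$ such that
\begin{equation}\label{sharp}
d_H(\partial D,\partial\tD)+|D\Delta\tD|\le C\left(\frac1{\ln(\eps^{-1})}\right)^{s}
\end{equation}
for all $\tD\in\DD^s$ with $\eps\le1/2$. The constant is independent of $D$ in each of
the following cases:
\begin{itemize}
\item[(a)] $d=2$;
\item[(b)] $\re f$ and $\im f$ are linearly independent;
\item[(c)] $d\ge3$, $\Gamma=\partial\Omega$, and $f=e\cdot\nu$ for a unit vector
$e\in\R^d$.
\end{itemize}
For all $d$ and $f$, the estimate holds with $C$ independent of $D$ if the exponent is
replaced by $s^2/(s+p)$. Here $p$ depends only on $f$, $\Omega$, $r_0$ and the
$C^{1,\alpha}$ bound of the charts, where $\alpha=\min(s-1,\frac12)$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $D\in\DD^{\rm an}$. There are $C,\tau>0$ such that
\[
d_H(\partial D,\partial\tD)+|D\Delta\tD|\le C\eps^\tau
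\]
for all $\tD\in\DD^{\rm an}$. In cases {\rm(a)--(c)}, $C$ and $\tau$ are independent
of $D$.
\end{theorem}

The exponent in \eqref{sharp} is optimal, whether or not $C$ may depend on $D$.

\begin{theorem}\label{thm3}
Let $s>1$, and let $r_0$ be small enough and $M$ large enough.
\begin{itemize}
\item[(i)] There are star-shaped inclusions $D_n,\tD_n\in\DD^s$, analytic if $d=2$,
such that $d_H(\partial D_n,\partial\tD_n)$ and $|D_n\Delta\tD_n|$ are at least
$cn^{-s}$, while for all currents $f$
\[
\sup_{k\in\Sigma}\|u_n(\cdot,k)-\tilde u_n(\cdot,k)\|_{C^0(\partial\Omega)}
\le Ce^{-cn}\|f\|_{H^{-1/2}(\partial\Omega)}.
\]
Here $c,C>0$ are independent of $n$ and $f$.
\item[(ii)] There is $D\in\DD^s$ for which \eqref{sharp} fails, whatever $f$ and $C$,
if its exponent is replaced by a larger one.
\end{itemize}
\end{theorem}

For uniqueness, the complement of the inclusion need not be connected.

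\begin{theorem}\label{thm4}
Let $D,\tD\Subset\Omega$ be arbitrary Lipschitz open sets. If $\eps=0$, then $D=\tD$.
\end{theorem}

Case (b) amounts to two real currents in quadrature, and case (c) is the single real
current that generates a uniform field. For other real currents in dimension $d\ge3$,
we do not know whether the exponent $s$ can be reached with a constant independent of
$D$.

A H\"older estimate for analytic inclusions in the plane is stated in
\cite[Theorem 1.2]{AT}, with constants that depend on the inclusions only through a
$C^{2,\varsigma}$ class. Theorem \ref{thm3}(i) shows that it cannot hold in that form:
quantitative analyticity is needed, as in Theorem \ref{thm2}. Theorem \ref{thm4} covers
holes and nested components, which are invisible in the perfect conductor limit used in
\cite{AT,CCL}. For concentric layers, see \cite{KDZ}.

From \cite{AT} we take the idea of continuing the data analytically in $k$ to the
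perfect conductor, $k=\infty$. The new step is a blow-up argument at the scale on
which the two boundaries oscillate relative to each other. It compares the error with
the local size of the potential, so that critical points on $\partial D$ cause no loss.
The difficulty that remains is the unknown constant value of the potential on the
conductor. In cases (a) and (c) we remove it by also continuing the data to $k=0$ and
to $k=1$, respectively.

Section 2 describes the dependence of the potential on $k$. In Section 3 we continue
the data in $k$ and into the background. Theorems \ref{thm1} and \ref{thm2} are derived
in Section 4 from a single inequality (Theorem \ref{master}). Theorems \ref{thm3} and
\ref{thm4} are proved in Sections 5 and 6.

\section{The Poincar\'e operator and the limiting potentials}

In this section it suffices that $\Omega$ be Lipschitz with connected boundary, and
that $D\Subset\Omega$ be Lipschitz, possibly empty. Put
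$D'=\Omega\setminus\overline D$. Let $H^1_\diamond$ be the space of $H^1(\Omega)$
functions with mean zero on $\partial\Omega$, normed by $\|\nabla v\|_{L^2(\Omega)}$.
As in \cite{AT}, the variational Poincar\'e operator $T$ on $H^1_\diamond$ is given by
\[
\int_\Omega\nabla Tv\cdot\nabla v'\,dx=\int_D\nabla v\cdot\nabla v'\,dx,
\qquad v'\in H^1_\diamond .
\]
It is self-adjoint, and $0\le T\le I$. The kernels of $T$ and $I-T$ are
\[
V_0=\{v:\nabla v=0\text{ in }D\},\qquad V_1=\{v:\nabla v=0\text{ in }D'\}.
\]

\begin{lemma}\label{gap}
There is $\lambda\in(0,\frac12)$ such that the spectrum of $T$ on
$(V_0\oplus V_1)^\perp$ lies in $[\lambda,1-\lambda]$. The same $\lambda$ serves for
all $D\in\DD^s$.
\end{lemma}

\begin{proof}
Let $v\perp V_0$. Subtract from $v$ its mean on each component of $D$, extend the
result to $\Omega$, and add a constant. This gives $v_1\in H^1_\diamond$ with
$v-v_1\in V_0$ and $\|\nabla v_1\|_{L^2(\Omega)}\le C\|\nabla v\|_{L^2(D)}$. By
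orthogonality $\|\nabla v\|_{L^2(\Omega)}\le\|\nabla v_1\|_{L^2(\Omega)}$, so
$T\ge C^{-2}$ on $V_0^\perp$. The same argument with $D'$ gives $I-T\ge C^{-2}$ on
$V_1^\perp$. The Poincar\'e and extension constants are uniform in $\DD^s$.
\end{proof}

\begin{proposition}\label{holo}
Let $J=[-\lambda^{-1},-\lambda]$. The operator
$f\mapsto u(\cdot,k)\in H^1_\diamond$ extends holomorphically to
$k\in(\C\cup\{\infty\})\setminus J$. It is bounded on compact subsets, uniformly for
$D\in\DD^s$. The potentials $u_\infty=u(\cdot,\infty)$ and $u_0=u(\cdot,0)$ satisfy
$u_\infty\in V_0$ and
\begin{align}
\int_{D'}\nabla u_\infty\cdot\nabla v\,dx&=\langle f,v\rangle,\qquad v\in V_0,
\label{cond}\\
\int_{D'}\nabla u_0\cdot\nabla v\,dx&=\langle f,v\rangle,\qquad v\in H^1_\diamond.
\label{ins}
\end{align}
\end{proposition}

\begin{proof}
Let $\mathfrak f=u(\cdot,1)$. Problem \eqref{main} reads $(I+(k-1)T)u=\mathfrak f$.
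Elements of $V_1$ vanish on $\partial\Omega$, so $\mathfrak f\perp V_1$. If $u_\infty$
denotes the orthogonal projection of $\mathfrak f$ onto $V_0$, then
\[
u(\cdot,k)=u_\infty+(I+(k-1)T)^{-1}(\mathfrak f-u_\infty),
\qquad \mathfrak f-u_\infty\in(V_0\oplus V_1)^\perp .
\]
All the assertions follow from Lemma \ref{gap} and the spectral theorem.
\end{proof}

Thus $u_\infty$ is the potential of a perfect conductor. It is constant on each
component of $D$, and has zero flux through the boundary of that component. The
function $u_0$ is the potential of an insulator. We shall use a standard consequence
of the unicoherence of $\R^d$: each component of the complement of a connected open set
has connected boundary. In particular the components of any $D\in\DD^s$ have connected
boundaries.

We shall also use compactness in the following form. By the Arzel\`a--Ascoli theorem,
any sequence in $\DD^s$ has a subsequence $D_n=\Psi_n(D_*)$. Here $D_*$ is a
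$C^{1,\alpha}$ inclusion with connected complement, and the diffeomorphisms $\Psi_n$
equal the identity near $\partial\Omega$ and tend to it in $C^1$. Changing variables in
\eqref{cond} and \eqref{ins}, we see that the potentials $u_\infty$ and $u_0$ of $D_n$
converge to those of $D_*$, in $L^2(\partial\Omega)$ and locally uniformly in
$\Omega\setminus\overline{D_*}$.

\section{Continuation of the boundary data}

\subsection{Retrieval of the limiting potentials}

\begin{lemma}\label{contk}
There are $C,\kappa>0$ such that, for all $D,\tD\in\DD^s$, the functions
\[
u_\infty-\tilde u_\infty,\qquad u_0-\tilde u_0,\qquad
\partial_k(u-\tilde u)(\cdot,1)
\]
have norm at most $C\eps^\kappa$ in $L^2(\Gamma)$.
\end{lemma}

\begin{proof}
Let $J'$ be a closed convex neighborhood of $J$ which is disjoint from $\Sigma$ and
from $K=\{0,\infty\}\cup\{|k-1|\le\frac12\}$. On $(\C\cup\{\infty\})\setminus J'$, the
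function $\ln\|u-\tilde u\|_{L^2(\Gamma)}$ is subharmonic and uniformly bounded above.
Since $\Sigma$ is a continuum with more than one point, its harmonic measure in this
domain is at least some $\kappa>0$ on $K$. We conclude by the two-constants theorem
and Cauchy's formula at $k=1$.
\end{proof}

The next lemma is the usual uniqueness argument for perfect conductors.

\begin{lemma}\label{outer}
Let $\Omega$, $D$, $\tD$ be Lipschitz sets as in Section 2. If
$u_\infty=\tilde u_\infty$ on $\Gamma$, then the components of
$\Omega\setminus\overline D$ and of $\Omega\setminus\overline{\tD}$ adjacent to
$\partial\Omega$ coincide.
\end{lemma}

\begin{proof}
Call these components $O$ and $\widetilde O$. Let $G$ be the component of
$\Omega\setminus\overline{D\cup\tD}$ adjacent to $\partial\Omega$. The two potentials
are continuous in $\Omega$, and agree in $G$ by unique continuation. Hence $u_\infty$
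takes finitely many values on $\partial G\cap\Omega$. If $A$ is a component of
$\Omega\setminus G$, then $\partial A$ is connected, so $u_\infty$ equals a constant
$c$ on it. The conjugate of $(u_\infty-c)\chi_A$ belongs to $V_0$, and \eqref{cond}
shows that $\nabla u_\infty=0$ in the interior of $A$. In particular
$\nabla u_\infty=0$ in $\tD$. Since $f\ne0$, $u_\infty$ is not constant on any open
subset of $O$. Thus $O\cap\tD=\emptyset$ and $O\subset\widetilde O$. The reverse
inclusion follows by symmetry.
\end{proof}

Lemmas \ref{contk} and \ref{outer} and compactness give the following.

\begin{corollary}\label{qual}
If $\eps\to0$ along a sequence of pairs in $\DD^s$, then $\delta\to0$.
\end{corollary}

\subsection{Continuation into the background}
If $\delta\to0$ along a convergent sequence of pairs, the two limits have the same
boundary and therefore coincide. So pairs with small $\delta$ are close in $C^1$. By
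the implicit function theorem there are $\delta_0,r_1,M_1>0$, with $32r_1\le r_0$, such
that the following holds for $\delta\le\delta_0$ (compare \cite{ABRV}). In the chart at
any $x\in\partial D$, the sets $D$ and $\tD$ are given in $B_{16r_1}$ as the subgraphs
of $\phi$ and $\tilde\phi=\phi+h$. Both functions have slope at most $1/10$ and obey
uniform $C^s$ (respectively analytic) bounds, and
\begin{equation}\label{graphs}
|\phi(y')|\le M_1|y'|^{1+\alpha},\qquad |h|\le2\delta .
\end{equation}
In particular $|D\Delta\tD|\le C\delta$. The distance from a point to $\partial D$ is
attained along a normal, so there is $x_0\in\partial D$ such that
\begin{equation}\label{x0}
|h(0)|\ge\delta\quad\text{in the chart at }x_0 .
\end{equation}

Let $\Omega_t=\{x\in D':\dist(x,\partial D')\ge t\}$. Since $D'$ is uniformly Lipschitz
and connected, $\Omega_t$ is connected for small $t$. Any two of its points are then
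joined in $\Omega_{t/2}$ by a path of length at most $C(t)$.

\begin{lemma}\label{contx}
For each small $t>0$ there are $C,\kappa>0$ such that, if
$\delta\le\min(\delta_0,t/16)$, both $W=u_\infty-\tilde u_\infty$ and
$W=u_0-\tilde u_0$ satisfy
\[
|W|+|\nabla W|\le C\eps^\kappa\quad\text{in }\Omega_t .
\]
In case {\rm(c)}, let $\theta=\chi_{\tD}-\chi_D$ and $U=\Phi*\theta$, where $\Phi$ is
the fundamental solution of $\Delta$. Then also
$|\nabla U|+|\nabla^2U|\le C\eps^\kappa$ in $\Omega_t$.
\end{lemma}

\begin{proof}
The function $W$ is bounded in $H^1(\Omega)$ and harmonic outside
$\overline{D\cup\tD}$, and $\partial_\nu W=0$ on $\partial\Omega$. Its derivatives are
therefore bounded near $\partial\Omega$. By Lemma \ref{contk} and interpolation, its
$H^{1/2}$ norm on a smooth part of $\Gamma$ is bounded by a power of $\eps$. The
interior H\"older estimate for the Cauchy problem \cite[Theorem 1.7]{ARRV} bounds $W$
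by a power of $\eps$ in a fixed ball near $\Gamma$. A bounded number of applications
of the three spheres inequality carries this bound to $\Omega_t$.

In case (c) we have $\nabla u(\cdot,1)=e$. Let $V=\partial_k(u-\tilde u)(\cdot,1)$.
Differentiating the weak form of \eqref{main} at $k=1$ gives
\[
\int_{\partial\Omega}V\,\partial_\nu v\,d\sigma=\int\theta\,\partial_ev\,dx
\]
for every $v$ harmonic near $\overline\Omega$. Choose $R$ with
$\Omega\subset B_{R/2}$, and take $v=\partial_j\Phi(\cdot-y)$. By Lemma \ref{contk},
$|\partial_e\nabla U(y)|\le C\eps^\kappa|y|^{-d}$ for $|y|\ge R$. Integrating along
rays of direction $e$, we get $|\nabla U|\le C\eps^\kappa$ in $\{y\cdot e\ge R\}$.
Since $\nabla U$ is bounded, and harmonic outside $\overline{D\cup\tD}$, the three
spheres inequality in $\R^d\setminus\overline D$ finishes the proof, with a smaller
$\kappa$.
\end{proof}

\section{Reconstruction of the inclusion from the limiting potentials}

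For $0<\delta\le\delta_0$, we measure the relative oscillation of the two boundaries by
\[
F(D,\tD)=1+\delta^{-1}\sup|\nabla h(y')|,
\]
where the supremum is over all charts and all $|y'|\le8r_1$. The main step of the paper
is the following inequality.

\begin{theorem}\label{master}
Let $D\in\DD^s$. There are $C,\kappa>0$ such that
\[
\delta\le C\,e^{CF(D,\tD)}\,\eps^\kappa
\]
for all $\tD\in\DD^s$ with $0<\delta\le\delta_0$. In cases {\rm(a)--(c)} the constants
are independent of $D$.
\end{theorem}

\subsection{Continuation up to the inclusion}
We need a propagation of smallness whose exponent is exactly linear in the distance to
the boundary. We obtain it by continuing holomorphically along a line and estimating a
harmonic measure, a classical device for unknown boundaries (see \cite{I}). For nearly
optimal estimates in $C^{1,1}$ domains, see \cite{B}. Set
\[
\mathcal P=\{y:\ |y|<r_1/2,\ y_d>2M_1|y'|^{1+\alpha}\}.
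\]

\begin{lemma}\label{prop}
There is $t_0\in(0,r_1/10)$, which may be taken as small as we wish, with the following
property. Let $q,N\ge0$ and $0<t\le t_0$. If $w$ is harmonic in $\mathcal P$ and
\[
|w(y)|\le(1+|y|/t)^q\ \text{ in }\mathcal P,\qquad
|w(\tau e_d)|\le e^{-N}\ \text{ for }t_0\le\tau\le4t_0,
\]
then $|w(te_d)|\le Ce^{-cNt}$, where $c,C>0$ are independent of $w$, $N$ and $t$.
\end{lemma}

\begin{proof}
Let $g(\tau)=w(\tau e_d)$. At the point $ze_d$, the Poisson kernel of the unit ball is
a multiple of $(1-z^2)[(1-ze^{i\vartheta})(1-ze^{-i\vartheta})]^{-d/2}$, where
$\vartheta$ is the polar angle. Hence, if $w$ is harmonic in $B_R(ae_d)$, then $g$
extends holomorphically to the disc $|z-a|<R$, and
\begin{equation}\label{poisson}
|g(z)|\le C\,(1-|z-a|/R)^{-d}\sup_{B_R(ae_d)}|w| .
\end{equation}
These extensions agree on overlaps. For small $a>0$ we may take
$R=R_a:=a-2M_1a^{1+\alpha}$.

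Put $\beta=\alpha/(2+\alpha)$, $K=4M_1+4$ and $\psi(\zeta)=\zeta-A\zeta^{1+\beta}$.
Choose first $A$ large and then $\rho$ small, so that on the half disc
$Q=\{|\zeta|<\rho,\ \re\zeta>0\}$
\[
\re\psi(\zeta)\ge K|\zeta|^{1+\beta},\qquad |\psi(\zeta)-\zeta|\le|\zeta|/2 .
\]
This is possible because $\cos((1+\beta)\arg\zeta)\le-c<0$ when $|\arg\zeta|$ is near
$\pi/2$, while $\re\zeta\ge c|\zeta|$ otherwise. We also require $K\rho^\beta\le1/8$,
and set $t_0=\rho/4$.

For $\zeta\in Q$ let
\[
z=t/2+\psi(\zeta),\qquad \ell=t+|\zeta|,\qquad
a=\min\big(\ell^{2/(2+\alpha)},\,16\ell^2/t\big).
\]
Then $a\ge t$, $|z|\le2\ell$, $|z|^2/(2a)\le2\ell^{1+\beta}+t/8$ and
$a^{1+\alpha}\le\ell^{1+\beta}$. Since $|z-a|\le a-\re z+|z|^2/(2a)$, we get
\[
R_a-|z-a|\ \ge\ \frac t2+K|\zeta|^{1+\beta}-\frac K2\ell^{1+\beta}-\frac t8\ \ge\
\frac t4 .
\]
By \eqref{poisson}, $|g(z)|\le C(a/t)^{d+q}\le C(\ell/t)^{2(d+q)}$. Therefore
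\[
\zeta\longmapsto g\big(t/2+\psi(\zeta)\big)\Big(\frac t{t+\zeta}\Big)^{2(d+q)}
\]
is holomorphic and bounded by $C$ in $Q$. On the segment $[\rho/2,3\rho/4]$ it is
bounded by $e^{-N}$. There is $\zeta_t\in[t/2,t]$ with $\psi(\zeta_t)=t/2$. By Hopf's
lemma at $0$, the harmonic measure of the segment in $Q$ is at least $ct$ at
$\zeta_t$. The two-constants theorem gives the result.
\end{proof}

From now on $t_0$ is fixed, and $\kappa$ is the exponent of Lemma \ref{contx} for
$t=t_0/4$.

\subsection{Vanishing order on the boundary of a conductor}
Let $S$ be a component of $\partial D$ and $\mathcal C=\{\dist(\cdot,S)<4r_1\}$. This
collar lies at distance at least $4r_1$ from $\partial D'\setminus S$. Let
$v\not\equiv0$ be real and continuous on $\overline{\mathcal C}$, zero on $D$, and
harmonic in $\mathcal C\setminus\overline D$. For $x\in S$ put
\[
\mu(x,R)=\sup_{B_R(x)}|v| .
\]
We use the boundary doubling inequality of \cite[Theorem 0.4]{AE} and
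\cite[Theorem 2.2]{KN}; see \cite[Proposition 4.5]{ABRV} for the dependence of the
constants. It states that $\int_{B_{2R}(x)}v^2\le K\int_{B_R(x)}v^2$ for $R\le R_1$.
Here $R_1$ depends only on the $C^{1,\alpha}$ bounds of $D$, and $K$ depends in
addition only on an upper bound for $\int_{B_{4r_1}(x)}v^2/\int_{B_{R_1}(x)}v^2$.
Since $|v|$ is subharmonic, it follows that for some $p\ge1$
\begin{equation}\label{doubling}
\mu(x,R')\le C(R'/R)^p\mu(x,R),\qquad \mu(x,R)\ge cR^p,
\qquad 0<R\le R'\le2r_1 .
\end{equation}
The boundary Schauder estimate \cite[Corollary 8.36]{GT} then gives
\begin{equation}\label{schauder}
|\nabla v|+R^\alpha[\nabla v]_{C^\alpha}\le C\mu(x,R)/R
\quad\text{on }B_R(x)\setminus D,\qquad R\le r_1 .
\end{equation}
These constants are uniform over any bounded family of such functions for which
$\inf_{x\in S}\mu(x,R)$ is bounded away from zero for each fixed $R$.

The next lemma says that the largest vanishing order is attained. It is close to the
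expansion theorem of Kenig and Zhao \cite{KZ}, and we give a direct proof.

\begin{lemma}\label{order}
Let $D$ and $v$ be fixed, with $\int_S\partial_\nu v\,d\sigma=0$. There are an integer
$p_*\ge2$, a point $x_*\in S$, and $c,C>0$ such that
\[
\mu(x_*,R)\le CR^{p_*},\qquad \mu(x,R)\ge cR^{p_*}
\qquad\text{for all }x\in S,\ R\le r_1 .
\]
\end{lemma}

\begin{proof}
In the chart at $x$, let $v_R(y)=v(Ry)$, $\mu=\mu(x,R)$ and $B^+=B_1\cap\{y_d>0\}$. By
\eqref{schauder}, $v_R$ is $C\mu$-Lipschitz and
$|v_R|\le C\mu\,(\max(y_d,0)+R^\alpha)$ in $B_1$. So $\|v_R\|_{L^2(B^+)}$ is comparable
to $\mu$ for small $R$. Let $\bar v$ be the bounded harmonic function in $B_1$ that is
odd in $y_d$ and equals $v_R$ on the upper half sphere. The maximum principle gives
$|\bar v|\le C\mu\,(y_d+R^\alpha)$ in $B^+$. Hence
\[
|v_R-\bar v|\le C\mu R^\alpha
\]
in $B^+\cap\{y_d\le M_1R^\alpha\}$, and then in all of $B^+$ by the maximum principle.

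Fix an integer $j\ge1$. Decompose $v_R$ in $L^2(B^+)$ into its projection onto the
harmonic polynomials of degree at most $j$ that are odd in $y_d$, and a remainder. Let
$a(R)$ and $b(R)$ be the norms of these two parts. The homogeneous parts of $\bar v$
are orthogonal in $L^2(B^+)$, so
\begin{align*}
a(R/2)&\ge2^{-j}a(R)-CR^\alpha(a(R)+b(R)),\\
b(R/2)&\le2^{-j-1}b(R)+CR^\alpha(a(R)+b(R)).
\end{align*}
This leaves two alternatives at $x$.

Suppose first that $b(R)\ge a(R)$ for all small $R$. Then
$b(R/2)\le2^{-j-1}(1+C_jR^\alpha)b(R)$, and iteration gives $\mu(x,R)\le CR^{j+1}$.

Otherwise $b(R_0)<a(R_0)$ for some arbitrarily small $R_0$. By continuity, this also
holds at all $x'\in S$ near $x$. If $R_0$ is small enough in terms of $j$, induction
gives $b(R)<a(R)$ and $a(R/2)\ge2^{-j}(1-C_jR^\alpha)a(R)$ for all $R=2^{-i}R_0$.
Hence $\mu(x',R)\ge cR^j$, uniformly for $x'$ near $x$.

Let $p_*$ be the least integer with $\inf_{x,R}\mu(x,R)R^{-p_*}>0$; it exists by
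\eqref{doubling}. The continuous function $\partial_\nu v$ vanishes somewhere on the
connected set $S$, and there $\mu\le CR^{1+\alpha}$. So $p_*\ge2$. Since $S$ is compact
and $p_*$ is minimal, the second alternative with $j=p_*-1$ fails at some point $x_*$.
The first alternative holds there.
\end{proof}

\subsection{Comparison of two conductors}
We now work with sequences of pairs $(D,\tD)$ in $\DD^s$ with $\delta>0$. We omit the
index $n$; limits are taken as $n\to\infty$, inequalities are asserted for large $n$,
and constants do not depend on $n$. A sequence is \emph{critical} if it comes with
numbers $F\ge F(D,\tD)$ and $N$ such that
\begin{equation}\label{critical}
N/F\to\infty,\qquad N\delta\to0,\qquad \eps^\kappa=o(\delta e^{-N}).
\end{equation}
A sequence of radii $r$ is \emph{intermediate} if $Nr\to\infty$ and $Fr\to0$. This
implies $r\to0$ and $\delta/r\to0$.

Let $S$ be the component of $\partial D$ that contains the point $x_0$ of \eqref{x0}.
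Let $v$ be a function on $\overline{\mathcal C}$ as above, and let $\tilde v$ be such a
function for $\tD$, with suprema $\tilde\mu(x,R)$. We assume:
\begin{itemize}
\item[(H1)] $|v|,|\tilde v|\le C$, and for each fixed $R>0$ we have
$\mu(x,R),\tilde\mu(x,R)\ge c(R)>0$ for all $x\in S$;
\item[(H2)] there are numbers $\gamma$ such that $w=v-\tilde v-\gamma$ satisfies
$|w|\le\delta e^{-N}$ on $\overline{\mathcal C}\cap\Omega_{t_0/2}$.
\end{itemize}

\begin{proposition}\label{key}
Assume {\rm(H1)} and {\rm(H2)} along a critical sequence. If $r$ is intermediate, then
\[
c\,\delta\,\frac{\mu(x_0,r)}r\ \le\ |\gamma|\ \le\
C\delta\inf_{x\in S}\frac{\mu(x,r)}r .
\]
In particular $\gamma\ne0$.
\end{proposition}

\begin{proof}
Let $G=\mathcal C\setminus\overline{D\cup\tD}$. Its boundary has an inner part
$\partial_iG\subset\partial D\cup\partial\tD$, and an outer part contained in
$\Omega_{t_0/2}$.

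\smallskip
\emph{Step 1: $|w|\le C\delta$ in $G$.} By \eqref{graphs} and \eqref{schauder},
$|w+\gamma|\le C\delta$ on $\partial_iG$. Let $\varpi$ be the harmonic measure of
$\partial_iG$ in $G$. By (H2) and the maximum principle, $|w+\gamma\varpi|\le C\delta$
in $G$. At a point of $G$ at distance $t_0$ from $S$, we have $\varpi\ge c$ and
$|w|\le\delta$. Thus $|\gamma|\le C\delta$, and the claim follows.

\smallskip
\emph{Step 2: a local estimate.} Take any sequence of points $x\in S$ and work in the
chart at $x$. Set
\[
m(R)=\frac{\mu(x,R)+\tilde\mu(x,R)}R,\qquad E(R)=\sup_{G\cap B_R}|w| .
\]
We claim that
\begin{equation}\label{local}
E(r)=o(\delta m(r)).
\end{equation}
Since $\delta=o(r)$, the estimates \eqref{doubling} and \eqref{schauder} also hold for
$\tilde v$ in the balls $B_R(x)$ with $R\ge r$. So
\begin{equation}\label{m}
m(R')\le C(R'/R)^{p-1}m(R),\qquad m(R)\ge cR^{p-1},\qquad r\le R\le R'\le r_1 .
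\end{equation}
Let $a(y')=\partial_dv(y',\phi(y'))$ and
$\tilde a(y')=\partial_d\tilde v(y',\tilde\phi(y'))$. The set $\partial_iG$ is the
graph of $\max(\phi,\tilde\phi)$. For $r\le R\le r_1/2$, Taylor's formula in $y_d$ and
\eqref{schauder} give
\begin{equation}\label{trace}
w+\gamma=h^+a-h^-\tilde a+O\big(\delta m(R)(\delta/R)^\alpha\big)
\quad\text{on }\partial_iG\cap B_R,
\end{equation}
where $h^\pm=\max(\pm h,0)$.

Suppose that \eqref{local} fails, so that $E(r)\ge c\delta m(r)$ along a subsequence.
Let $R_*$ maximize $E(R)R^{-p}$ on $[r,r_1]$. By \eqref{m},
\begin{equation}\label{Rstar}
E(R_*)\ \ge\ c\,(R_*/r)^p\delta m(r)\ \ge\ c\,(R_*/r)\,\delta m(R_*)\ \ge\
c\,\delta R_*^p/r .
\end{equation}
With Step 1 this gives $R_*^p\le Cr$, so $R_*\to0$. Consider
$W(y)=w(R_*y)/E(R_*)$. Its domain is bounded by a uniformly Lipschitz graph, which
converges to $\{y_d=0\}$. By the choice of $R_*$,
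\[
\sup_{|y|<1}|W|=1,\qquad |W(y)|\le\max(1,|y|)^p\quad\text{for }|y|\le r_1/R_* .
\]
For $y,z\in B_4$ on this graph, \eqref{trace}, \eqref{schauder}, \eqref{Rstar} and
$|\nabla h|\le F\delta$ give
\[
|W(y)-W(z)|\le C\frac r{R_*}\Big(FR_*|y-z|+|y-z|^\alpha+(\delta/R_*)^\alpha\Big)
\le C|y-z|^\alpha+o(1).
\]
By the boundary oscillation estimate \cite[Theorem 8.27]{GT}, the oscillation of $W$
within distance $\eta$ of a boundary point in $B_2$ is at most $C\eta^c+o(1)$. So
$|W|\ge1/2$ at some point of $B_2$ whose distance to the boundary is bounded below. A
subsequence therefore converges, locally uniformly in $\{y_d>0\}$, to a harmonic
function $W_*\not\equiv0$.

Now fix $\xi$ with $\xi_d>0$. Since $R_*\to0$ and $\delta=o(R_*)$, \eqref{graphs} shows
that $R_*\xi+\mathcal P\subset G$. For $t_0\le\tau\le4t_0$, (H2) and \eqref{Rstar} give
\[
|w(R_*\xi+\tau e_d)|/E(R_*)\le Ce^{-N}R_*^{-p}\le CN^pe^{-N}\le e^{-N/2}.
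\]
We apply Lemma \ref{prop}, with $t=R_*$ and $q=p$, to a fixed multiple of
$w(R_*\xi+\cdot)/E(R_*)$. This yields
\[
|W(\xi+e_d)|\le C_\xi e^{-cNR_*}\longrightarrow0 .
\]
Thus $W_*=0$ in $\{y_d>1\}$, and so $W_*\equiv0$. This contradiction proves
\eqref{local}.

\smallskip
\emph{Step 3: conclusion.} By \eqref{local} and \eqref{trace},
$|\gamma|\le C\delta m(r)$. Hence $|v-\tilde v|\le C\delta m(r)$ in $G\cap B_r$. The
same bound holds in $B_r\setminus G$, by \eqref{schauder}. Since $\delta=o(r)$,
\begin{equation}\label{comparable}
\mu(x,r)\sim\tilde\mu(x,r)\sim\tfrac12\,r\,m(r).
\end{equation}
The points $x$ were arbitrary, so the upper bound follows.

For the lower bound take $x=x_0$, and pass to a subsequence on which $h(0)$ has a fixed
sign. Say $h(0)\ge\delta$; in the other case we argue with $\tilde v$ and $\tilde a$.
Since $Fr\to0$, we have $h\ge\delta/2$ for $|y'|\le r$. If $\gamma=o(\delta m(r))$
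along a subsequence, then \eqref{local} and \eqref{trace} give $a=o(m(r))$ for
$|y'|\le r/2$. By \eqref{schauder}, a further subsequence of $v(r\,\cdot)/(rm(r))$
converges in $C^1$ up to the boundary to a harmonic function in $B_2\cap\{y_d>0\}$. The
limit has zero Cauchy data on an open part of $\{y_d=0\}$, so it vanishes. This
contradicts \eqref{comparable}.
\end{proof}

\subsection{The uniform field}
In case (c) we use the Newtonian potential $U$ of Lemma \ref{contx} in place of the
conductors.

\begin{proposition}\label{uniform}
In case {\rm(c)} there is no critical sequence.
\end{proposition}

\begin{proof}
Suppose there is one. We may assume that $D$ and $\tD$ converge to $D_*$. Let $r$ be
intermediate, and work in the chart at $x_0$. By \eqref{graphs},
\begin{equation}\label{growth}
\int_{B_R(y)}|\theta|\le C\delta R^{d-1}\qquad\text{for all }y\text{ and }R .
\end{equation}
For $r/2\le t\le t_0$, the set $te_d+\mathcal P$ lies at distance at least $t/2$ from
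the support of $\theta$. So $|\nabla^2U|\le C\delta/t$ there. Lemmas \ref{contx} and
\ref{prop} give $|\nabla^2U(2te_d)|\le C\delta t^{-1}e^{-cNt}$, and therefore
\begin{equation}\label{smallU}
|\nabla U(re_d)|\le\delta e^{-N}+C\delta\int_{r/2}^\infty e^{-cNt}\,\frac{dt}t
=o(\delta).
\end{equation}

By \eqref{growth}, the functions $U/\delta$ are bounded and equicontinuous in $\R^d$,
and decay uniformly at infinity. Any limit is harmonic off $\partial D_*$. By Lemma
\ref{contx} its gradient vanishes on an open subset of the connected set
$\R^d\setminus\overline{D_*}$. So the limit vanishes outside $D_*$, and then inside by
the maximum principle. Hence the bounded measures $\theta/\delta=\Delta U/\delta$ tend
weakly to zero.

Fix a small $\eta>0$ and a continuous cutoff $\varphi$ with
$\chi_{B_\eta}\le\varphi\le\chi_{B_{2\eta}}$. Insert $1=\varphi+(1-\varphi)$ in
\[
\partial_dU(re_d)=\frac1{|\mathbb S^{d-1}|}\int\theta(y)\,
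\frac{r-y_d}{|re_d-y|^d}\,dy .
\]
By weak convergence, the part with $1-\varphi$ is $o(\delta)$. On the support of
$\varphi\theta$ we have $|y_d|\le M_1|y'|^{1+\alpha}+2\delta$, and so
\[
|re_d-y|^2=(r^2+|y'|^2)\big(1+O(\eta^\alpha+\delta/r)\big).
\]
The term $y_d$ in the numerator thus contributes $O(\delta(\eta^\alpha+\delta/r))$. Up
to an error $O(\eta^\alpha\delta)+o(\delta)$, the term $r$ contributes one half of the
Poisson integral of $h\chi_{\{|y'|<\eta\}}$ at $re_d$. This Poisson integral is
$h(0)+o(\delta)$, because $|h(y')-h(0)|\le C\delta\min(1,F|y'|)$ and $Fr\to0$. Hence
\[
\partial_dU(re_d)=\tfrac12h(0)+O(\eta^\alpha\delta)+o(\delta).
\]
For small $\eta$, this contradicts \eqref{x0} and \eqref{smallU}.
\end{proof}

\subsection{Proofs of the stability estimates}

\begin{proof}[Proof of Theorem \ref{master}]
If the theorem fails, there are pairs with $\delta>ne^{nF}\eps^\kappa$, where
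$F=F(D,\tD)$. In the general case $D$ is fixed, and in cases (a)--(c) it may vary. By
Corollary \ref{qual}, $\delta\to0$. Interpolation between $|h|\le2\delta$ and
$\|h\|_{C^s}\le C$ gives
\begin{equation}\label{interp}
F(D,\tD)\le C\delta^{-1/s},
\end{equation}
so $F\delta\to0$. With $N=F\min(n,(F\delta)^{-1/2})$ the sequence is critical. Case (c)
now follows from Proposition \ref{uniform}.

The maps $f\mapsto u_\infty$ and $f\mapsto u_0$ commute with complex conjugation. Thus
the bounds of Lemma \ref{contx} hold for the currents $\re f$ and $\im f$ separately.
Except in case (b), we replace $f$ by one of these two that is not zero. We now choose
$v$. In each case $\tilde v$ is built from $\tD$ in the same way and with the same
coefficients.

\smallskip
\emph{General case.} Take $v=u_\infty-u_\infty|_S$. Then (H2) follows from Lemma
\ref{contx}.

\emph{Case} (b). Let $v_1$ and $v_2$ be the real and imaginary parts of
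$u_\infty-u_\infty|_S$.

\emph{Case} (a). Let $v_1=u_\infty-u_\infty|_S$. By \eqref{ins}, $u_0$ has zero normal
derivative on $\partial D$. It therefore has a single-valued harmonic conjugate $v_2$
in $D'$, which is locally constant on $\partial D$. We normalize it to vanish on $S$,
and extend it by zero to $\mathcal C\cap D$.

\smallskip
In cases (a) and (b), Lemma \ref{contx} provides numbers $\gamma_j$ with
$|v_j-\tilde v_j-\gamma_j|\le C\eps^\kappa$ in $\Omega_{t_0/2}$. For the conjugates we
integrate the gradient bound along paths in $\Omega_{t_0/4}$. Choose a unit vector
$(\lambda_1,\lambda_2)$ orthogonal to $(\gamma_1,\gamma_2)$, and set
$v=\lambda_1v_1+\lambda_2v_2$. Then (H2) holds \emph{with $\gamma=0$}. (Conjugates and
combinations of two potentials are familiar from crack detection \cite{FV}.)

We next check (H1). The upper bound follows from the energy bound, Poincar\'e's
inequality, and the subharmonicity of $|v|$ in a slightly larger collar. Suppose the
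lower bound fails. Pass to a subsequence along which the inclusions converge to $D_*$,
and the coefficients converge. The limit of $\nabla v$ and $\nabla\tilde v$ then
vanishes on an open set, and hence in all of $D_*'$. In the general case and in case
(b), this is impossible because the corresponding current is not zero. In case (a), it
means that $\lambda_1\nabla u_\infty+\lambda_2\nabla^\perp u_0=0$ in $D_*'$. Multiply
by $\nabla u_0$ and integrate. By \eqref{ins} and \eqref{cond},
\[
0=\lambda_1\int_{D_*'}\nabla u_0\cdot\nabla u_\infty
=\lambda_1\langle f,u_\infty\rangle=\lambda_1\int_{D_*'}|\nabla u_\infty|^2 .
\]
So $\lambda_1=0$, and then $\lambda_2=0$, which is absurd. Thus (H1) holds.

In cases (a) and (b), $\gamma=0$ contradicts Proposition \ref{key}. In the general
case, $S$ and $v$ are fixed along a subsequence, and Lemma \ref{order} applies. The
radii $r=F^{-2/3}N^{-1/3}$ and $\rho=F^{-1/3}N^{-2/3}$ are both intermediate, so
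Proposition \ref{key} gives
\[
c\,r^{p_*-1}\le|\gamma|/\delta\le C\rho^{p_*-1}.
\]
This is impossible, since $p_*\ge2$ and $\rho/r\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By Corollary \ref{qual}, $\eps$ is bounded below when $\delta>\delta_0$. We may
therefore assume that $0<\delta\le\delta_0<1/2$, and it suffices to estimate $\delta$.
Theorem \ref{master} and \eqref{interp} give
\[
\kappa\ln(\eps^{-1})\le C\delta^{-1/s}+\ln(C/\delta)\le C\delta^{-1/s},
\]
which is \eqref{sharp}, with the stated dependence of $C$.

In the analytic class, $h$ extends to a bounded holomorphic function in a fixed complex
neighborhood. The two-constants theorem in each variable gives
$|h(y'+ite_j)|\le C\delta^{1-C|t|}$. Cauchy's formula on circles of radius
$c/\ln(1/\delta)$ then gives $F(D,\tD)\le C\ln(1/\delta)$. By Theorem \ref{master},
$\delta^{1+C}\le C\eps^\kappa$, and Theorem \ref{thm2} follows.

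It remains to prove the last assertion of Theorem \ref{thm1}. Take $v$ and $\tilde v$
as in the general case above. The verification of (H1) allows $D$ to vary and uses only
$C^{1,\alpha}$ bounds. So \eqref{doubling} holds with one $p$ for the whole class,
depending only on the stated quantities. Put $L=\ln(\eps^{-1})$, and suppose that
$L\delta^{(s+p)/s^2}\to\infty$ along a sequence of pairs. Then $\delta\to0$, and the
sequence is critical with $F=C\delta^{-1/s}$ and
$N=\min(F\ln(1/\delta),\kappa L/2)$. Proposition \ref{key} gives
\begin{equation}\label{gammalow}
|\gamma|\ge c\,\delta N^{1-p}\ge c\,\delta^{1+(p-1/2)/s}.
\end{equation}

As in \cite[Lemma 4.2]{AT}, there is $y\in\partial_iG$ with $v(y)=\tilde v(y)=0$. This
is clear if $S$ meets $\partial\tD$. Otherwise, suppose for instance that
$\partial_iG\subset\partial\tD$. If $v$ had no zero on this connected surface, it would
have one sign between $S$ and $\partial_iG$. Its flux through $S$ is zero, so its
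Cauchy data on $S$ would vanish, which is impossible.

Work in the chart at a point of $S$ nearest to $y$, and let $g(t)=w(y+te_d)$, so that
$g(0)=-\gamma$. The set $G$ contains a cone with vertex $y$, axis $e_d$, half aperture
as close to $\pi/2$ as we wish, and height independent of $n$. Given $\eta>0$,
\eqref{poisson} thus extends $g$ to a uniformly bounded holomorphic function in a
truncated sector of opening $\pi/(1+\eta)$. By Lemma \ref{contx} and the two-constants
theorem, $|g(t)|\le C\exp(-cLt^{1+\eta})$ for small $t>0$. By Schauder theory, $g$ is
bounded in $C^{s-\eta}$. A finite difference of order greater than $s$ and step $t$
therefore gives
\[
|\gamma|\le Ct^{s-\eta}+C\exp(-cLt^{1+\eta}).
\]
Take $t=L^{-1/(1+2\eta)}$. Since $\eta$ is arbitrary, we obtain
$|\gamma|\le CL^{-s'}\le C\delta^{s'(s+p)/s^2}$ for every $s'<s$. For $s'$ close to $s$
this contradicts \eqref{gammalow}.
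\end{proof}

\section{Optimality of the exponent}

Our examples have rapidly oscillating boundaries, like those of \cite{AR}. They rest on
the observation, used for potentials in \cite{M}, that such oscillations couple only
distant angular modes.

Assume $0\in\Omega$, and fix $0<R_1<R_2<R_3$ with $\overline{B_{R_3}}\subset\Omega$.
For a small real function $\xi\in C^1(\mathbb S^{d-1})$, let
$D_\xi=\{|x|<R_1+\xi(x/|x|)\}$. For $k\in\Sigma$, let $\Lambda_\xi$ be the
Dirichlet-to-Neumann map on $\partial B_{R_3}$ of the conductivity
$1+(k-1)\chi_{D_\xi}$. Its norm is taken from $H^{1/2}$ to $H^{-1/2}$.

We pull the equation back by $x\mapsto x+\varphi(|x|)\xi(x/|x|)x/|x|$, where
$\varphi\in C_c^\infty(0,R_2)$ and $\varphi(R_1)=1$. The resulting coefficients are
holomorphic in $\xi$ on a complex ball $\|\xi\|_{C^1}<\eta_0$. For small $\eta_0$ they
are uniformly coercive after multiplication by $e^{-i\arg(k)/2}$. So $\Lambda_\xi$
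extends to a holomorphic function on this ball, bounded uniformly for $k\in\Sigma$.

Let $\vartheta$ be the polar angle in the $(x_1,x_2)$ plane. If $d=2$, let $Y=1$. If
$d\ge3$, let $Y\not\equiv0$ be a real smooth function on $\mathbb S^{d-1}$ that depends
only on $x_1^2+x_2^2$ and vanishes when this is small.

\begin{lemma}\label{osc}
Let $\xi_0$ be real and smooth, and a trigonometric polynomial in $\vartheta$. Let
$\xi_1$ be a real multiple of $Y\cos n\vartheta$. Suppose both have $C^1$ norm at most
$\eta_0/4$. Then
\[
\|\Lambda_{\xi_0+\xi_1}-\Lambda_{\xi_0-\xi_1}\|\le Ce^{-cn},
\]
where $c,C>0$ may depend on $\xi_0$, but not on $n$, $\xi_1$ or $k\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\Lambda^0$ be the map of the homogeneous ball. For real $\xi$ we have
\[
\langle(\Lambda_\xi-\Lambda^0)g,g'\rangle
=(k-1)\int_{D_\xi}\nabla u_g\cdot\nabla v_{g'}\,dx,
\]
where $u_g$ is the solution with trace $g$, and $v_{g'}$ is the harmonic extension of
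$g'$. This bilinear form is symmetric. It is therefore bounded by
$C(R_2/R_3)^{n/4}\|g\|\|g'\|$ whenever $g$ or $g'$ contains only spherical harmonics of
degree at least $n/4$.

It remains to treat $g$ and $g'$ that depend on $\vartheta$ through factors
$e^{im\vartheta}$ and $e^{im'\vartheta}$, with $|m|,|m'|<n/4$. There are $O(n^2)$ such
pairs $(m,m')$. Let $\xi_0^\tau$ be $\xi_0$ with $\vartheta$ replaced by
$\vartheta+\tau$, and set
\[
\mathcal G(\tau)=\langle(\Lambda_{\xi_0^\tau+\xi_1}-\Lambda_{\xi_0^\tau-\xi_1})g,
g'\rangle .
\]
This function is $2\pi$-periodic. It is holomorphic and bounded by $C\|g\|\|g'\|$ in a
strip $|\im\tau|\le\tau_0$, where $\tau_0$ depends only on $\xi_0$ and $\eta_0$.
Rotation by $\pi/n$ changes $\xi_1$ into $-\xi_1$, so
\[
e^{i(m+m')\pi/n}\,\mathcal G(\tau+\pi/n)=-\mathcal G(\tau).
\]
Hence the $j$th Fourier coefficient of $\mathcal G$ vanishes unless $j+m+m'$ is an odd
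multiple of $n$, which forces $|j|>n/2$. We conclude that
$|\mathcal G(0)|\le Ce^{-\tau_0n/2}\|g\|\|g'\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $D=D_\xi$ and $\tD=D_{\tilde\xi}$. Let $\hat u$ equal $u$ outside $B_{R_3}$, and
solve the equation for $\tD$ inside, with the same trace. Then for $v\in H^1_\diamond$
\[
\int_\Omega(1+(k-1)\chi_{\tD})\nabla(\hat u-\tilde u)\cdot\nabla v\,dx
=\langle(\Lambda_{\tilde\xi}-\Lambda_\xi)u,v\rangle .
\]
By coercivity, and regularity for the homogeneous Neumann condition on
$\partial\Omega$,
\begin{equation}\label{transfer}
\|u-\tilde u\|_{C^0(\partial\Omega)}
\le C\|\Lambda_\xi-\Lambda_{\tilde\xi}\|\,\|f\|_{H^{-1/2}(\partial\Omega)} .
\end{equation}

For (i), take $\xi=-\tilde\xi=b\,n^{-s}Y\cos n\vartheta$, with $b>0$ small and fixed.
These functions are bounded by $Cb$ in $C^s$, so the inclusions belong to $\DD^s$. Both
$\delta$ and $|D\Delta\tD|$ are at least $cn^{-s}$. Lemma \ref{osc} with $\xi_0=0$ and
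\eqref{transfer} give the claim.

For (ii), take
\[
\xi=b\sum_{j\ge1}2^{-j}n_j^{-s}\,Y\cos n_j\vartheta ,
\]
and let $\tilde\xi_j$ be obtained by changing the sign of the $j$th term. All these
functions are bounded by $Cb$ in $C^s$. We choose the increasing integers $n_j$
inductively. We require $n_j\ge2^{j^2}$ and $n_j^{1-s}\le e^{-n_{j-1}}$. We also
require that the bound of Lemma \ref{osc}, with $n=n_j$ and $\xi_0$ the sum of the
first $j-1$ terms, be at most $\exp(-n_j^{1-1/j})$. The terms after the $j$th have
total $C^1$ norm at most $Ce^{-n_j}$, and $\Lambda_\xi$ is Lipschitz in $\xi$ for
$\|\xi\|_{C^1}\le\eta_0/2$. So the pair $(D_\xi,D_{\tilde\xi_j})$ satisfies
\[
\eps\le C\exp(-n_j^{1-1/j})\|f\|_{H^{-1/2}(\partial\Omega)},\qquad
\min(\delta,|D\Delta\tD|)\ge c\,n_j^{-s-1/j}.
\]
Letting $j\to\infty$ excludes every exponent larger than $s$.
\end{proof}

\section{Identification of inclusions with holes}

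We recover the interfaces one layer at a time. The current that enters an inner layer
depends on $k$, so we prove a slightly more general statement.

\begin{proposition}\label{layers}
Let $\Omega$, $D$, $\tD$ be Lipschitz sets as in Section 2, and let
$J\subset(-\infty,0)$ be a compact interval. Let $g\not\equiv0$ be holomorphic on
$(\C\cup\{\infty\})\setminus J$, with values in the mean-zero elements of
$H^{-1/2}(\partial\Omega)$. If the solutions $u$ and $\tilde u$ of \eqref{main} with
current $g(k)$ agree on $\Gamma$ for all $k>0$, then $D=\tD$.
\end{proposition}

\begin{proof}
We use induction on the total number of components of $\partial D$ and $\partial\tD$.
There is nothing to prove when this number is zero. Write
$g(k)=k^{-m}(g_*+o(1))$ as $k\to\infty$, with $g_*\ne0$. By Proposition \ref{holo},
$k^mu$ and $k^m\tilde u$ converge to the perfect conductor potentials with current
$g_*$. By Lemma \ref{outer}, the complements of the two inclusions have the same outer
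component $O$. By unique continuation, $u=\tilde u$ in $O$ for all $k>0$.

Let $A$ be a component of $\Omega\setminus\overline O$. It is a Lipschitz domain with
connected boundary. The sets $D_1=A\setminus\overline D$ and
$\tD_1=A\setminus\overline{\tD}$ are compactly contained in $A$, and have fewer
boundary components in total than $D$ and $\tD$. After the equation is divided by $k$,
the restrictions of $u$ and $\tilde u$ to $A$ solve \eqref{main} in $A$, up to a common
additive constant. The inclusions are now $D_1$ and $\tD_1$, with conductivity $1/k$.
By the transmission conditions, the two restrictions have the same trace and the same
normal derivative $g_1(k)$ on $\partial A$.

By Proposition \ref{holo}, $g_1$ extends holomorphically to the complement of a compact
negative interval in $\C\cup\{\infty\}$. The same is then true of
$k\mapsto g_1(1/k)$. If $g_1(k)=0$ for some $k>0$, then $u$ is constant in $A$. It is
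then constant in $O$ by unique continuation, so $g(k)=0$. Hence $g_1\not\equiv0$, and
the induction hypothesis gives $D_1=\tD_1$. This holds for every $A$, so $D=\tD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Proposition \ref{holo} and the identity theorem, $u=\tilde u$ on $\Gamma$ for all
$k>0$. Apply Proposition \ref{layers} with $g\equiv f$.
\end{proof}

\end{document}
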